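\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{{\rm d}}

\begin{document}

\title{Embedding of continua as cross-sections of solution funnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A funnel section is the set of points reached at time one by the solutions of a continuous ordinary differential equation that share an initial condition. By passing from trivial shape to cellularity, we prove that for $n\ge6$ the funnel sections in $\R^n$ are exactly the continuous images of continua of trivial shape. This description fails in $\R^3$, where we construct two homeomorphic continua of which only one is a funnel section. Being a funnel section therefore depends on the embedding, which answers a question of Pugh and Wu.
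\end{abstract}

\maketitle

\section{Introduction}

This paper is about the sets that can be reached from a single initial condition by an ordinary differential equation
\begin{equation}\label{ode}
\frac{\d x}{\d t}=f(t,x),\qquad t\in[0,1],\quad x\in\R^n,
\end{equation}
whose right-hand side is bounded and continuous. Solutions exist on the whole time interval but need not be unique. For $s\in[0,1]$ and $p\in\R^n$ we write
$$K(s,p)=\{x(1):\ x\text{ solves \eqref{ode} on $[s,1]$ and } x(s)=p\}.$$

\begin{definition}
A set $K\subset\R^n$ is a \emph{funnel section} in $\R^n$ if $K=K(0,p)$ for some $p\in\R^n$ and some bounded continuous $f:[0,1]\times\R^n\to\R^n$.
\end{definition}

Kneser (1923) proved that a funnel section is a continuum, that is, a non-empty compact connected metric space. The \emph{funnel problem} asks which continua occur.

Aronszajn (1942) showed that the set of solutions of \eqref{ode} with a given initial condition, in the uniform topology, is a decreasing intersection of compact absolute retracts. Such a set is a continuum of \emph{trivial shape}: every map from it into an absolute neighbourhood retract (ANR) is null-homotopic (see Hyman, 1969). Evaluating solutions at $t=1$ gives a necessary condition:
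\begin{equation}\tag{$*$}\label{nec}
K\text{ is a continuous image of a continuum of trivial shape.}
\end{equation}
Restrictions on the shape of funnel sections were studied by Rogers (1977).

The basic work on the funnel problem is due to Pugh (1964, 1975). He showed that a spiral together with its limit circle is not a funnel section. He also showed that all compact connected smooth submanifolds of $\R^n$ are funnel sections, as are all continua whose complement is diffeomorphic to $\R^n\setminus\{0\}$. Pugh and Wu (2012) asked whether the property depends only on the topology of the continuum. They examined Jordan curves in the plane, and found sufficient conditions in terms of arcs that pierce the curve (see also Burkart, 2020). Two questions thus present themselves:
\begin{itemize}
\item[(i)] Is condition \eqref{nec} sufficient?
\item[(ii)] If two continua in $\R^n$ are homeomorphic and one is a funnel section, must the other be one?
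\end{itemize}
We consider them for $n\ge3$. As far as we know, neither has been answered in any of these dimensions.

Our starting point is an idea that Pinto de Moura, Robinson and S\'anchez-Gabites (2011) used to reproduce global attractors by ordinary differential equations. Trivial shape is an intrinsic property, and is the one that comes for free. What a differential equation needs is cellularity, which depends on the embedding. The first can be converted into the second if the ambient space has dimensions to spare. We apply this conversion to the continuum that maps onto $K$, and then let a differential equation carry out the map.

\begin{theorem}\label{main}
Let $K\subset\R^n$ with $n\ge6$. The following are equivalent:
\begin{enumerate}
\item $K$ is a funnel section in $\R^n$;
\item $K$ is a continuous image of a continuum of trivial shape;
\item $K$ is a continuous image of an inverse limit of simply connected compact polyhedra;
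\item $K$ is a continuous image of a continuum of trivial shape and of dimension at most two.
\end{enumerate}
\end{theorem}

\noindent Here and below, inverse limits are limits of sequences, and their bonding maps need not be onto.

Both questions therefore have a positive answer when $n\ge6$. The need for spare dimensions is not a defect of the method, since in $\R^3$ both answers are negative.

\begin{theorem}\label{three}
There are homeomorphic one-dimensional continua $K_0,K_1\subset\R^3$ such that
\begin{enumerate}
\item $K_0$ is a funnel section in $\R^3$;
\item $K_1$ is not a funnel section in $\R^3$;
\item $K_1\times\{0\}$ is a funnel section in $\R^4$.
\end{enumerate}
\end{theorem}

\subsection*{Structure of the paper}

The argument has three parts:
\begin{itemize}
\item a continuum of trivial shape is covered by a two-dimensional one (Section \ref{sec:dim});
\item a map of a $d$-dimensional continuum of trivial shape into $\R^n$, $n\ge 2d+2$, is obtained by first mapping onto a cellular set and then following a continuous vector field (Section \ref{sec:cell});
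\item in $\R^3$, linking numbers can obstruct every possible construction (Section \ref{sec:three}).
\end{itemize}
The first part is purely topological, and the third does not use the first. The two theorems are deduced in Section \ref{sec:proofs}.

\section{Lowering the dimension of a continuum of trivial shape}\label{sec:dim}

The solution set in Aronszajn's theorem may be infinite-dimensional, so general position cannot be applied to it. The purpose of this section is to remove that difficulty.

\begin{proposition}\label{twodim}
Every continuum of trivial shape is an inverse limit of simply connected compact polyhedra. Every such inverse limit is a continuous image of a continuum of trivial shape and of dimension at most two.
\end{proposition}

We use three standard facts (see Marde\v si\'c and Segal, 1982). Every compact metric space is an inverse limit of compact polyhedra. A map from an inverse limit of compacta into an ANR is homotopic to one that factors through a term of the sequence. Finally, if a map from a term into an ANR is null-homotopic when composed with the projection from the limit, then it is null-homotopic when composed with the bonding map from some later term.

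We shall alternate two operations. The first replaces polyhedra by their skeleta, a familiar device in dimension theory (see Dranishnikov, 1986, for example). It lowers the dimension but creates two-dimensional homology, which the second operation removes.

\begin{lemma}\label{skel}
Let $X=\varprojlim(E_i,q_i)$, where the $E_i$ are simply connected compact polyhedra. Then $X$ is a continuous image of an inverse limit of simply connected finite complexes of dimension at most two.
\end{lemma}

\begin{proof}
Fix a metric $d$ on each $E_i$. Choose $\varepsilon_i>0$ inductively so that
\begin{itemize}
\item $d(x,y)\le\varepsilon_{i+1}$ in $E_{i+1}$ implies $d(q_ix,q_iy)\le\varepsilon_i/2$, and
\item each composite bonding map $E_i\to E_k$, $k\le i$, takes sets of diameter at most $2\varepsilon_i$ to sets of diameter at most $2^{-i}$.
\end{itemize}
Triangulate the $E_i$ in turn, with mesh at most $\varepsilon_i/2$ and so finely that each $q_i$ has a simplicial approximation $p_i$. The $2$-skeleton $L_i$ of $E_i$ is simply connected, and $p_i(L_{i+1})\subset L_i$. Since $d(p_iu,q_iu)\le\varepsilon_i/2$, we have
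\begin{equation}\label{shadow}
d(u,x)\le\varepsilon_{i+1}\quad\Longrightarrow\quad d(p_iu,q_ix)\le\varepsilon_i .
\end{equation}

Let $Z=\varprojlim(L_i,p_i)$, and consider the closed set
$$G=\{(u,x)\in Z\times X:\ d(u_i,x_i)\le\varepsilon_i\text{ for all }i\}.$$
For $x\in X$ the sets $\{u\in L_i:d(u,x_i)\le\varepsilon_i\}$ are compact and non-empty, and by \eqref{shadow} they form an inverse sequence. So $G$ projects onto $X$. In the same way $G$ projects onto $Z$. By the second condition on the $\varepsilon_i$, each $u\in Z$ is paired with only one $x\in X$. Hence $G$ is the graph of a continuous surjection $Z\to X$.
\end{proof}

\begin{lemma}\label{torus}
Let $Z=\varprojlim(L_i,p_i)$, where the $L_i$ are simply connected finite complexes of dimension at most two. Then $Z$ is a continuous image of an inverse limit of $2$-connected compact polyhedra.
\end{lemma}

\begin{proof}
The group $\pi_2(L_i)=H_2(L_i;\Z)$ is free, of rank $r_i$ say. Take a map $L_i\to(\mathbb CP^2)^{r_i}$ that induces an isomorphism on $\pi_2$, and let $E_i\to L_i$ be the pullback of the torus bundle $(S^5)^{r_i}\to(\mathbb CP^2)^{r_i}$. The homotopy sequence of the bundle shows that $E_i$ is $2$-connected. The map can be taken semialgebraic, and then $E_i$ is a compact semialgebraic set, hence a polyhedron.

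Since $H^2(E_{i+1};\Z)=0$, every principal torus bundle over $E_{i+1}$ is trivial. The composite $E_{i+1}\to L_{i+1}\to L_i$ therefore lifts to a map $q_i:E_{i+1}\to E_i$. The induced map $\varprojlim(E_i,q_i)\to Z$ is onto, because each of its fibres is an inverse limit of tori.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twodim}]
Write a continuum of trivial shape as $\varprojlim P_i$, with the $P_i$ compact polyhedra. After passing to a subsequence the bonding maps are null-homotopic, so $P_{i+1}\to P_i$ extends to the cone $CP_{i+1}$. The maps $CP_{i+1}\to P_i\subset CP_i$ form a sequence of contractible polyhedra with the same limit. This proves the first assertion.

Now let $X$ be an inverse limit of simply connected compact polyhedra. Using Lemmas \ref{skel} and \ref{torus} alternately we obtain surjections
$$X\leftarrow Z_1\leftarrow X_1\leftarrow Z_2\leftarrow X_2\leftarrow\cdots,$$
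where each $Z_j$ is a limit of simply connected complexes of dimension at most two, and each $X_j$ is a limit of $2$-connected polyhedra. The limit $Y$ of this sequence is a continuum that maps onto $X$. It is also the limit of the $Z_j$, so $\dim Y\le2$.

A map from $Y$ into an ANR factors up to homotopy through some $X_j$, and so through a $2$-connected polyhedron $E$. The resulting map $Y\to E$ factors through $Z_{j+1}$, and so, up to homotopy, through a complex of dimension at most two. It is therefore null-homotopic, and $Y$ has trivial shape.
\end{proof}

\section{Making a continuous image a funnel section}\label{sec:cell}

Our goal in this section is the following realization result.

\begin{proposition}\label{realize}
Let $Y$ be a continuum of trivial shape with $\dim Y\le d$, and let $n\ge2d+2$. Then $g(Y)$ is a funnel section in $\R^n$ for every continuous $g:Y\to\R^n$.
\end{proposition}

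\subsection{Cellular sets are funnel sections}

Call a continuum $C\subset\R^n$ \emph{smoothly cellular} if every neighbourhood of $C$ contains a smoothly embedded closed $n$-ball that has $C$ in its interior. The link with differential equations is provided by the following theorem, which is also recalled in the introduction of Pugh and Wu (2012).

\begin{theorem}[Pugh, 1975]\label{pugh}
A continuum in $\R^n$ whose complement is diffeomorphic to $\R^n\setminus\{0\}$ is a funnel section in $\R^n$.
\end{theorem}

\begin{lemma}\label{concat}
Let $C\subset\R^n$ be smoothly cellular, and let $v:[0,1]\times\R^n\to\R^n$ be bounded and continuous. Then the set of values $x(1)$ of the solutions of $\dot x=v(t,x)$ with $x(0)\in C$ is a funnel section in $\R^n$.
\end{lemma}

\begin{proof}
By the disc theorem (Palais, 1960), the complement in $S^n=\R^n\cup\{\infty\}$ of the interior of a smooth ball is a smooth ball. So $S^n\setminus C$ is the union of a sequence of smooth balls, each lying in the interior of the next. The disc theorem also shows that such a union is diffeomorphic to $\R^n$. Removing $\infty$ and applying Theorem \ref{pugh}, we find that $C$ is a funnel section for some field $f$.

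Let $\lambda(t)=3t^2-2t^3$. The fields $\lambda'(t)f(\lambda(t),x)$ and $\lambda'(t)v(\lambda(t),x)$ have the same solutions as $f$ and $v$ up to a change of time, and they vanish at $t=0$ and $t=1$. Running one after the other, and rescaling time, gives the required continuous field.
\end{proof}

\subsection{Moving a continuum by slow vector fields}

We write $\|\cdot\|$ for the supremum norm. The next lemma is the usual general position argument for isotopies, with attention paid to the speed.

\begin{lemma}\label{move}
Let $Y$ be a compact metric space with $\dim Y\le d$, and let $n\ge2d+2$. Let $u_s:Y\to U$, $s\in[0,1]$, be a homotopy in an open set $U\subset\R^n$, and let $\eta>0$. Then there are a map $u':Y\to U$ and a smooth field $v$, with compact support in $(0,1)\times U$, whose time-one map $\psi$ satisfies
$$\|u'-u_0\|<\eta\qquad\text{and}\qquad\|\psi\circ u'-u_1\|<\eta .$$
If $u_s=(1-s)u_0+su_1$, we can also arrange that $\|v\|\le2\|u_1-u_0\|+\eta$.
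\end{lemma}

\begin{proof}
Take a finite open cover of $Y$ in which at most $d+1$ members meet at any point, and on each member of which every $u_s$ has small oscillation. Let $P$ be its nerve, and let $\nu:Y\to P$ be given by a subordinate partition of unity. Pick a point $y_i$ in the $i$-th member. Sending the $i$-th vertex to $u_s(y_i)$ and extending linearly defines maps $w_s:P\to\R^n$. If the cover is fine enough then $w_s(P)\subset U$, and $w_s\circ\nu$ is as close to $u_s$ as we wish, uniformly in $s$.

The configurations of vertices in which some set of at most $2d+2$ vertices is affinely dependent form an algebraic set of codimension at least $n-2d\ge2$. So, after a small perturbation, the path of configurations is smooth and avoids this set. For a linear homotopy the perturbation can be taken $C^1$-small. Reparametrize the path so that it is constant near $s=0$ and $s=1$, at most doubling its speed.

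Any two simplices of $P$ have at most $2d+2$ vertices between them. By affine independence and compactness, there is a $c>0$ such that $|w_s(p)-w_s(q)|\ge c|p-q|$ for all $s$ and all $p,q\in P$, where $|p-q|$ is measured in barycentric coordinates. Hence
$$(s,w_s(p))\longmapsto\partial_sw_s(p)$$
is a well-defined Lipschitz function on a compact subset of $[0,1]\times U$. Extend it to a Lipschitz field on $[0,1]\times\R^n$ by the theorem of McShane (1934). Composing with the nearest-point projection onto a ball, we may assume that the extension has the same supremum norm as the original function. Then cut it off so that it has compact support in $(0,1)\times U$, without changing it on the original set.

By uniqueness of solutions, the flow of this field carries $w_0$ to $w_1$. Mollifying the field does not increase its norm, and changes its time-one map by as little as we like. The lemma follows with $u'=w_0\circ\nu$.
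\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
We construct nested closed balls $\mathcal O_0\supset\mathcal O_1\supset\cdots$ in $C(Y,\R^n)$, with centres $e_j$ and positive radii tending to zero. At the same time we construct smooth $n$-balls $B_j$, and smooth fields $v_j$ with compact support in $(0,1)\times\R^n$ and time-one maps $\psi_j$. Writing $H_j=\psi_j\circ\cdots\circ\psi_1$, we require that $\|v_j\|\le12\cdot4^{-j}$ and that, for all $j\ge 1$ and $e\in\mathcal O_j$,
\begin{itemize}
\item[(a)] $\|H_j\circ e-g\|<4^{-j}$, and
\item[(b)] $e(Y)\subset\operatorname{int}B_j$, and $B_j$ lies in the open $1/j$-neighbourhood of $e(Y)$.
\end{itemize}
Start with $e_0=g$, $H_0={\rm id}$ and any ball $\mathcal O_0$ about $e_0$.

Suppose that stage $j-1$ is complete. Apply Lemma \ref{move} to the linear homotopy from $H_{j-1}\circ e_{j-1}$ to $g$, obtaining $u'$ and $v_j$. If $\eta$ is small then $v_j$ obeys the required bound, and $e'=H_{j-1}^{-1}\circ u'$ lies in the interior of $\mathcal O_{j-1}$ and satisfies (a).

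Let $U$ be the open $1/(2j)$-neighbourhood of $e'(Y)$. Since $Y$ has trivial shape, $e'$ is homotopic in $U$ to a constant. Let $D\subset U$ be a round closed ball centred at that constant. Lemma \ref{move} now gives a map $e_j$, arbitrarily close to $e'$, and a diffeomorphism $\theta$ supported in $U$ with $\theta(e_j(Y))\subset\operatorname{int}D$. Put $B_j=\theta^{-1}(D)\subset U$. If $e_j$ is close enough to $e'$, it lies in the interior of $\mathcal O_{j-1}$ and satisfies (a) and (b). These are open conditions, so they hold on a small ball $\mathcal O_j\subset\mathcal O_{j-1}$ about $e_j$.

Let $e$ be the common point of the $\mathcal O_j$. By (b), the continuum $C=e(Y)$ is smoothly cellular. Define $v$ by running $v_j$, with time rescaled, on the interval $[1-2^{1-j},1-2^{-j}]$, and set $v(1,\cdot)=0$. On the $j$-th interval $|v|\le12\cdot2^{-j}$, so $v$ is bounded and continuous. It is smooth for $t<1$. Hence there is only one solution starting at $e(y)$, and by (a) its value at time one is $\lim_jH_j(e(y))=g(y)$. Lemma \ref{concat} completes the proof.
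\end{proof}

Taking $Y=[0,1]$ shows, in particular, that every locally connected continuum in $\R^n$, $n\ge4$, is a funnel section.

\section{An obstruction in dimension three}\label{sec:three}

Linking is known to prevent some maps into $\R^3$ from being realized as the end of a pseudo-isotopy (see Melikhov, 2002). Our situation is different in two respects. Only the image is prescribed, not the map, and solutions may branch and merge at any time. We gain control over the branching by working with an indecomposable continuum.

\subsection{Two embeddings of the same continuum}

Let $\Lambda\subset\R^2$ be Knaster's bucket-handle continuum, a union of semicircles with ends on the middle-third Cantor set. Recall that the \emph{composant} of a point is the union of the proper subcontinua that contain it. We need the following classical properties (see Kuratowski, 1968, \S48, and Nadler, 1992).
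\begin{itemize}
\item $\Lambda$ is chainable. In particular it is one-dimensional, has trivial shape, and does not separate the plane.
\item $\Lambda$ is indecomposable. Its proper subcontinua are nowhere dense, and its uncountably many composants are pairwise disjoint.
\item Its proper subcontinua are arcs or points. A composant that does not contain the end point of $\Lambda$ is a line of consecutive semicircles, infinite in both directions. An arc in such a composant is one fibre of an embedded product of a Cantor set with $[0,1]$, obtained by following the neighbouring semicircles.
\end{itemize}
We also use a theorem of Read (1974): if a continuum $S$ is mapped continuously onto a chainable continuum, then every subcontinuum of the latter is the image of a subcontinuum of $S$.

Choose points $a$ and $b$, interior to upper semicircles, in two different composants that do not contain the end point. We require that their semicircles are limits of other semicircles from both sides; this excludes only countably many composants. Both $K_0$ and $K_1$ will be copies of the space $\Lambda/(a\sim b)$ obtained by identifying $a$ with $b$.

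\begin{lemma}\label{K0}
Some copy $K_0\subset\R^3$ of $\Lambda/(a\sim b)$ is a funnel section in $\R^3$.
\end{lemma}

\begin{proof}
The set $\Lambda$ is a decreasing intersection of smooth discs, so $\Lambda\times\{0\}$ is smoothly cellular in $\R^3$. So is its image $\L'$ under the diffeomorphism $(p,z)\mapsto(p,z+|p|^2)$. The chord $I$ that joins the images of $a$ and $b$ meets the paraboloid only at its ends.

Choose Euclidean coordinates $(y,z)\in\R^2\times\R$ in which $I$ lies on the $z$-axis. Let $\rho\ge0$ be a smooth function that vanishes exactly on $I$ and equals $1$ outside a compact set, and put
$$\Phi(y,z)=\Big(y,\int_0^z\rho(y,\zeta)\,\d\zeta\Big).$$
This map collapses $I$ to a point and identifies no other points, and $\Phi-{\rm id}$ is bounded. For $s<1$ the map $\Phi_s=\Phi+(1-s)^2({\rm id}-\Phi)$ is a diffeomorphism. The field $(\partial_s\Phi_s)\circ\Phi_s^{-1}$ is smooth for $s<1$ and tends uniformly to zero as $s\to1$. Its solutions are the curves $s\mapsto\Phi_s(x)$. By Lemma \ref{concat}, $K_0=\Phi(\L')$ is a funnel section.
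\end{proof}

In the second embedding, the strands of $\Lambda$ near $a$ will be woven through the strands near $b$. Let $C\subset[-1,1]$ be the union of the middle-third Cantor set and its reflection in $0$, and put $\kappa=3/5$. The positive part of $C$ lies in $\bigcup_{i\ge0}3^{-i}[2/3,1]$, so
\begin{equation}\label{weave}
C\cap\kappa C=\{0\}.
\end{equation}
Let $Q=[-2,2]^2$, and let $\tau$ denote translation by $10$ in the first coordinate, both in $\R^2$ and in $\R^3$. The points $a$ and $b$ have disjoint rectangular neighbourhoods which $\Lambda$ crosses in a Cantor set of parallel strands. After applying a homeomorphism of the plane we may therefore assume that
$$\Lambda\subset(-13,3)\times\R,\qquad\Lambda\cap Q=[-2,2]\times C,\qquad\tau\Lambda\cap Q=C\times[-2,2],$$
and that $a=\tau b=(0,0)$.

Let $\chi:[-2,2]\to[0,1]$ be continuous, equal to $1$ on $[-1,1]$ and to $0$ at $\pm2$. Define $h$ on the parts of $\Lambda$ in $Q$ and $\tau^{-1}Q$ by
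$$h(s,c)=\chi(s)c+2(1-\chi(s)),\qquad h(\tau^{-1}(c,s))=\chi(s)\kappa c-2(1-\chi(s)).$$
Elsewhere on $\Lambda$, let $h=2$ where the first coordinate is at least $-3$, let $h=-2$ where it is at most $-7$, and interpolate continuously in between. Put
$$\iota(p)=(p,h(p))\in\R^3,\qquad\Lambda^m=\tau^m\iota(\Lambda)\quad(m\in\Z).$$

Clearly $\Lambda^0\cap\Lambda^m=\emptyset$ when $|m|\ge2$. Over a point of $\Lambda\cap\tau\Lambda$ outside $Q$, the sets $\Lambda^0$ and $\Lambda^1$ have heights $2$ and $-2$. The points of $\Lambda\cap\tau\Lambda$ in $Q$ are the $(c',c)\in C\times C$, and there
\begin{equation}\label{heights}
\Lambda^0\text{ has height }c\qquad\text{and}\qquad\Lambda^1\text{ has height }\kappa c'.
\end{equation}
By \eqref{weave}, $\Lambda^0\cap\Lambda^1$ is the single point $\iota a=\tau\iota b$.

Identify $\R^3/\tau$ with the complement $T$ of a line in $\R^3$, and let $\pi:\R^3\to T$ be the covering map. We define
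$$K_1=\pi(\Lambda^0),\qquad o=\pi(\iota a)=\pi(\iota b).$$
Then $K_1$ is homeomorphic to $\Lambda/(a\sim b)$, and $\pi^{-1}(K_1)$ is the chain $\bigcup_m\Lambda^m$.

\subsection{Linked loops near $\Lambda^0$ and $\Lambda^1$}

Let $\alpha,\beta:[0,1]\to\Lambda$ be arcs whose ends lie outside $Q\cup\tau^{-1}Q$, and which contain, respectively, the strand of $Q$ through $a$ and the strand of $\tau^{-1}Q$ through $b$. They lie in different composants, so they are disjoint.

For large $i$, let $\alpha_i$ be the neighbouring arc of $\alpha$ that contains the strand $c=3^{-i}$ of $Q$. Similarly, let $\beta_i$ be the neighbouring arc of $\beta$ that contains the strand $c=3^{-i}$ of $\tau^{-1}Q$. These arcs converge uniformly to $\alpha$ and $\beta$, and for large $i$ they are disjoint from $\alpha\cup\beta$.

\begin{lemma}\label{link}
There are balls about the four ends of $\iota\alpha$ and $\iota\beta$ with the following property, valid for all sufficiently large $i<l$. Let $\Gamma$ be a loop made of $\iota\alpha_i$, the reverse of $\iota\alpha_l$, and two connecting paths inside these balls. Let $\Gamma'$ be made in the same way from $\iota\beta_i$ and $\iota\beta_l$. Then $\Gamma$ and $\tau\Gamma'$ are disjoint and have linking number $\pm1$.
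\end{lemma}

\begin{proof}
A point of $\Lambda^0$ can coincide with, or lie vertically below, a point of $\Lambda^1$ only over $Q$. By compactness, if the four balls are small then the connecting paths take part in no such pair of points of $\Gamma$ and $\tau\Gamma'$. The loops are disjoint, since the four arcs avoid $a$ and $b$. Their linking number is the signed count of the crossings over $Q$ at which $\Gamma$ passes under $\tau\Gamma'$, and these are transverse crossings of straight segments.

The arc $\alpha$ meets $Q$ in finitely many complete strands, exactly one of which has $c=0$. Likewise $\beta$ meets $\tau^{-1}Q$ in finitely many complete strands, exactly one of which has $c'=0$. For large $i$, the arcs $\alpha_i$ and $\beta_i$ run through corresponding nearby strands in the same directions. Each pair $(c,c')$ of strands of $\alpha$ and $\beta$ thus gives four crossings, indexed by $(i,i)$, $(i,l)$, $(l,i)$ and $(l,l)$. Up to a common factor, their signs are $+,-,-,+$.

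If $(c,c')\ne(0,0)$ then $c\ne\kappa c'$, by \eqref{weave}. So, by \eqref{heights}, for large $i$ either all four crossings are undercrossings or none is, and the pair contributes zero. For the pair $(0,0)$ we have
$$3^{-i}>\kappa3^{-i}>3^{-l}>\kappa3^{-l},$$
so exactly one of the four is an undercrossing, namely that of $\alpha_l$ with $\beta_i$.
\end{proof}

\subsection{A funnel would unlink the loops}

\begin{proposition}\label{K1}
The continuum $K_1$ is not a funnel section in $\R^3$.
\end{proposition}

We shall use Kamke's convergence theorem (Hartman, 1964, Chapter II, Theorem 3.2) in the following form. Suppose that uniformly bounded continuous fields $f_k$ converge locally uniformly to $f$, that $(s_k,p_k)\to(s,p)$, and that $x_k$ is a solution for $f_k$ through $(s_k,p_k)$. Then a subsequence of $(x_k)$ converges uniformly to a solution for $f$ through $(s,p)$.

\begin{proof}
Suppose that $K_1=K(0,0)$ for some $f$. Let $S$ be the continuum of solutions with $\gamma(0)=0$, and let $F=\{(s,\gamma(s)):s\in[0,1],\ \gamma\in S\}$ be their funnel. For $(s,p)\in F$, the set $K(s,p)$ is a subcontinuum of $K_1$.
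\smallskip

\emph{Step 1: starting as late as possible.} By Kamke's theorem, the set of $(s,p)\in F$ with $K(s,p)=K_1$ is compact. Take such a point with $s$ maximal. Then $s<1$, since $K_1$ is not a point. Using this point as the initial condition, translating, and rescaling time, we may assume that
\begin{equation}\label{proper}
K(s,p)\ne K_1\qquad\text{for all }(s,p)\in F\text{ with }s>0.
\end{equation}

\emph{Step 2: transporting everything to time one.} Choose smooth, uniformly bounded fields $f_k$ that converge locally uniformly to $f$. Let $\varphi_k^s$ be the flow map of $f_k$ from time $s$ to time $1$. Let $\mathcal C$ be the Banach space of continuous curves $\gamma:[0,1]\to\R^3$ with $\gamma(0)=0$, and define
$$E_k:[0,1]\times\mathcal C\to\R^3,\qquad E_k(s,\gamma)=\varphi^s_k(\gamma(s)).$$
For compact sets $A\subset S$ and $J\subset[0,1]$, let $K_J(A)$ be the union of the sets $K(s,\gamma(s))$ with $s\in J$ and $\gamma\in A$. Kamke's theorem shows that $K_J(A)$ is compact, and also that
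\begin{equation}\label{usc}
\begin{gathered}
\text{every neighbourhood of $K_J(A)$ contains $E_k(J\times U)$}\\
\text{for some neighbourhood $U$ of $A$ in $\mathcal C$ and all large $k$.}
\end{gathered}
\end{equation}
For the same reason there are a closed ball $B$ about $0$ and a time $t\in(0,1)$ such that $\varphi_k^s(B)\subset T$ for all $s\le t$ and all large $k$. Decrease $t$ if necessary, and let $\mathcal N$ be the open $\delta$-neighbourhood of $S$ in $\mathcal C$ for a small $\delta$. Then, for large $k$,
$$E_k([0,1]\times\mathcal N)\subset T,\qquad\text{and}\qquad\gamma([0,t])\subset B\ \text{ for all }\gamma\in\mathcal N .$$

Since $E_k(0,\cdot)$ is constant, $E_k$ lifts through $\pi$ to a map $\widetilde E_k:[0,1]\times\mathcal N\to\R^3$. The set $\mathcal N$ is connected and $E_k(1,\gamma)=\gamma(1)$, so we can choose the lifts in such a way that $\tilde e=\widetilde E_k(1,\cdot)$ does not depend on $k$.

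The map $(s,p)\mapsto\varphi_k^s(p)$ lifts on the contractible set $[0,t]\times B$. Hence $\widetilde E_k(t,\mathcal N)$ lies in a lift of the embedded ball $\varphi^t_k(B)$, and that lift is disjoint from its image under $\tau$. Consequently
\begin{equation}\label{unlinked}
\begin{gathered}
\text{for any two loops $\sigma,\sigma'$ in $\mathcal N$, the loops}\\
\text{$\widetilde E_k(t,\sigma)$ and $\tau\widetilde E_k(t,\sigma')$ have linking number zero.}
\end{gathered}
\end{equation}

\emph{Step 3: one whole sheet is covered.} The continuum $\tilde e(S)$ meets finitely many of the sets $\Lambda^m$. These form a chain in which consecutive members share one point, so each non-empty intersection $\tilde e(S)\cap\Lambda^m$ is a continuum. Since $\pi\tilde e(S)=K_1$, the corresponding subcontinua of $\Lambda$ cover $\Lambda$. Proper subcontinua are nowhere dense, so one of them is all of $\Lambda$. After composing all the lifts with a power of $\tau$, we have $\tilde e(S)\supset\Lambda^0$.

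Retract $\bigcup_m\Lambda^m$ onto $\Lambda^0$ by sending the sheets with $m>0$ to $\iota a$ and those with $m<0$ to $\iota b$. Applying Read's theorem to $\tilde e|_S$ followed by this retraction, we find that
\begin{equation}\label{lift}
\text{every arc in $\Lambda^0\setminus\{\iota a,\iota b\}$ equals $\tilde e(A)$ for some continuum $A\subset S$.}
\end{equation}

\emph{Step 4: most solutions stay in their sheet.} Let $R$ be the union of those sets $K(s,p)$, with $(s,p)\in F$ and $s\ge t$, that contain $o$. It is connected, contains $o$, and is compact by Kamke's theorem.

The preimage in $\Lambda$ of a subcontinuum of $K_1$ through $o$ has at most two components, and each of them contains $a$ or $b$. By \eqref{proper}, the preimage of $R$ therefore lies in the composants of $a$ and $b$. It follows that this preimage is the union of an arc or point $R_a\ni a$ and an arc or point $R_b\ni b$.
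\smallskip

\emph{Claim.} Let $A\subset S$ be compact, with $\tilde e(A)\subset\Lambda^0$ and $\gamma(1)\notin R$ for all $\gamma\in A$. Then there is a compact set $Z(A)$, with $\tilde e(A)\subset Z(A)\subset\Lambda^0\setminus\{\iota a,\iota b\}$, such that every neighbourhood $N$ of $Z(A)$ contains $\widetilde E_k([t,1]\times U)$ for some neighbourhood $U$ of $A$ and all large $k$.
\smallskip

To see this, note that $K(s,\gamma(s))$ contains $\gamma(1)$. For $\gamma\in A$ and $s\ge t$ it therefore cannot contain $o$. So $o\notin K_{[t,1]}(A)$, and we let $Z(A)$ be the lift of $K_{[t,1]}(A)$ to $\Lambda^0$. This set is disjoint from every $\Lambda^m$ with $m\neq0$. We may thus shrink $N$ to an open set whose translates under the powers of $\tau$ are pairwise disjoint. By \eqref{usc} we can choose $U$ so that $\tilde e(U)\subset N$ and $E_k([t,1]\times U)\subset\pi(N)$ for large $k$. For $\gamma\in U$, the path $s\mapsto\widetilde E_k(s,\gamma)$, $s\in[t,1]$, then lies in $\bigcup_m\tau^mN$ and ends in $N$. So it lies in $N$, and the claim is proved.
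\smallskip

\emph{Step 5: closing up the arcs.} Choose $\alpha$ and $\beta$ as in the previous subsection, long enough to contain $R_a$ and $R_b$ in their interiors. For large $i$, \eqref{lift} gives continua $A_i,A_i'\subset S$ that $\tilde e$ maps onto $\iota\alpha_i$ and $\iota\beta_i$. Since $\alpha_i$ and $\beta_i$ avoid $\alpha\cup\beta$, the claim applies to these continua.

Pick solutions $x_i^0,x_i^1\in A_i$ over the two ends of $\iota\alpha_i$, and $y_i^0,y_i^1\in A'_i$ over the two ends of $\iota\beta_i$. As $S$ is compact, all four sequences converge along some subsequence of indices. Let $A_\infty$ be the set of the four limits. They lie over the ends of $\iota\alpha$ and $\iota\beta$, so the claim applies to $A_\infty$ as well.

Choose a compact neighbourhood $N_\infty$ of $Z(A_\infty)$ that is disjoint from $\tau N_\infty\cup\Lambda^1\cup\Lambda^{-1}$. By the claim there are open balls in $\mathcal N$ about the four limits such that $\widetilde E_k(s,\gamma)\in N_\infty$ whenever $\gamma$ is in one of them, $s\ge t$, and $k$ is large. We take them so small that $\tilde e$ maps them into the corresponding balls of Lemma \ref{link}. Now fix indices $i<l$ in the subsequence, so large that Lemma \ref{link} applies and that the eight chosen solutions lie in these balls.

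Let $A=A_i\cup A_l\cup A'_i\cup A'_l$. The set $Z(A)$ is disjoint from $\tau Z(A)$, and it lies in $\Lambda^0$, which is disjoint from $\tau^{\pm1}N_\infty$. So $Z(A)$ has a neighbourhood $N_1$ such that $N=N_1\cup N_\infty$ satisfies
$$N\cap\tau N=\emptyset .$$
Let $U$ be the neighbourhood of $A$ that the claim provides for $N_1$.

Each metric neighbourhood of a continuum in $\mathcal C$ is open and connected, hence path connected. We can therefore join $x_i^0$ to $x_i^1$ by a path in $U$ that stays as close to $A_i$ as we like. Its image under $\tilde e$ has the same ends as the arc $\iota\alpha_i$. If the path is close enough to $A_i$, this image is homotopic to the arc within $N_1$, with ends fixed: retract a neighbourhood onto the arc, and move along straight lines. Choose such paths for $A_l$, $A'_i$ and $A'_l$ too.

The paths near $A_i$ and $A_l$, together with the segments $[x_i^0,x_l^0]$ and $[x_i^1,x_l^1]$ in $\mathcal C$, form a loop $\sigma$ in $\mathcal N$. The paths near $A'_i$ and $A'_l$ give a loop $\sigma'$ in the same way. For large $k$ and every $s\in[t,1]$,
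$$\widetilde E_k(s,\sigma)\subset N\qquad\text{and}\qquad\tau\widetilde E_k(s,\sigma')\subset\tau N .$$
The linking number of these two loops is therefore defined and independent of $s$. At $s=t$ it is zero, by \eqref{unlinked}. At $s=1$ the loops are homotopic, within $N$ and $\tau N$ respectively, to loops $\Gamma$ and $\tau\Gamma'$ as in Lemma \ref{link}, so it is $\pm1$. This contradiction proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{three}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Aronszajn's theorem shows that (1) implies (2). The two assertions of Proposition \ref{twodim} show that (2) implies (3) and that (3) implies (4). Since $n\ge6$, Proposition \ref{realize} with $d=2$ shows that (4) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The continua $K_0$ and $K_1$ of Section \ref{sec:three} are both homeomorphic to the one-dimensional continuum $\Lambda/(a\sim b)$. Item (1) is Lemma \ref{K0}, and item (2) is Proposition \ref{K1}. Finally, $K_1\times\{0\}\subset\R^4$ is a continuous image of $\Lambda$, which is one-dimensional and has trivial shape. So item (3) follows from Proposition \ref{realize} with $d=1$.
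\end{proof}

\section{Conclusion}

For $n\ge6$ the necessary condition \eqref{nec} is also sufficient, and this solves the funnel problem in those dimensions. In particular, any continuous image in $\R^n$ of a funnel section is again a funnel section. In $\R^3$ no condition on the topological type alone can characterize funnel sections.

Our results do not decide whether \eqref{nec} is sufficient in $\R^4$ and $\R^5$. There Proposition \ref{realize} covers the images of one-dimensional continua of trivial shape, but two-dimensional sheets could still be linked in an essential way.

Nor do we have a complete description of the funnel sections in $\R^3$. The proof of Proposition \ref{K1} relies on an essential map from $K_1$ to the circle, so it says nothing about continua that themselves have trivial shape. The Whitehead continuum, which has trivial shape but is not cellular, would be a natural next case to decide.

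\end{document}
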